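\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\fe}{\mathfrak e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{Polynomial growth of Sobolev norms for periodic Majda--Biello systems with a third wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
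We determine the long-time behavior of Sobolev norms above the energy level for a class of Hamiltonian systems of three KdV equations on the circle. The simplest member of the class is
\[
\left\{
\begin{array}{rcl}
u_t+u_{xxx}&=&-vv_x-(vw)_x,\\
v_t+4v_{xxx}&=&-(uv)_x-(uw)_x,\\
w_t+\gamma w_{xxx}&=&-(uv)_x,
\end{array}
\right.\quad x\in\T,\ t\in\R,
\]
and another one is the Majda--Biello system coupled linearly to an Airy wave. All $H^1$ solutions are global and bounded in $H^1$. For an explicit dense set of $\gamma\in(0,4)$ there is an index $s_\gamma>1$, which tends to $1$ as $\gamma\to0$, with the following properties. If $s_\gamma<s<\frac32$, then a dense set of mean-zero data in $H^s$ generates solutions with
\[
t^{\theta}\le\|(u,v,w)(t)\|_{H^s}\le t^{\Theta}\qquad\text{for all large }t,
\]
where $0<\theta<\Theta$. If $s_\gamma<s<2$, then the solution with Baire-generic datum grows at a power rate along a sequence of times. For generic $\gamma$, generic solutions are still unbounded in this range of $s$. The proof combines a cascade along chains of resonant triads with an averaging estimate which shows that every finite-energy solution follows these chains, whatever its low frequencies do.
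\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. 35Q53; 35B40; 35B34; 37K45.}
\blfootnote{Key words and phrases. Coupled KdV systems; Majda--Biello systems; Growth of Sobolev norms; Three-wave resonances; Periodic domains.}

\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behavior of the Hamiltonian system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
u_t+u_{xxx}+\partial_x F_u(u,v,w)&=0,\\
v_t+4v_{xxx}+\partial_x F_v(u,v,w)&=0,\\
w_t+\gamma w_{xxx}+\partial_x F_w(u,v,w)&=0,\\
(u,v,w)|_{t=0}&=\phi\in\cH^s,
\end{aligned}
\right.
\qquad (x,t)\in\T\times\R.
\end{equation}
Here $\T=\R/(2\pi\mathbb Z)$, $\gamma\in(0,4)\setminus\{1\}$, and $\cH^s$ is the space of functions in $H^s(\T;\R^3)$ with zero mean. The nonlinearity is given by a real cubic form
\begin{equation}\label{F}
F(u,v,w)=\tfrac12uv^2+\kappa\,uvw+(\text{any linear combination of the other eight cubic monomials}).
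\end{equation}
Every cubic form containing $uv^2$ is brought to this shape by multiplying the unknowns by a constant. We write $\bu=(u,v,w)$. When $F=\frac12uv^2$, the third equation decouples and the first two are the case $\alpha=4$ of
\begin{equation}\label{MB}
u_t+u_{xxx}+vv_x=0,\qquad v_t+\alpha v_{xxx}+(uv)_x=0,
\end{equation}
the model of Majda and Biello \cite{MB} for equatorial Rossby waves. For general $F$, \eqref{sys} is a three-wave analogue of the system of Gear and Grimshaw \cite{GG}.

Global existence for \eqref{MB} has been studied in detail. For $\alpha\in(0,4]\setminus\{1\}$ the system has three-wave resonances at the frequency ratios $c_{1,2}=\frac12\mp\frac16\sqrt{12/\alpha-3}$. Oh \cite{Oh1} showed that the Diophantine type of these numbers determines the threshold for local well-posedness with a smooth solution map, and Yang and Zhang \cite{YZ} treated general two-component systems. Using the $I$-method, Oh \cite{Oh2} obtained global solutions below the energy space, and Wang and Yang \cite{WY} recently reached the local threshold by means of a partially corrected energy.

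The next question is whether global solutions of such systems stay bounded. The scalar KdV equation has a conservation law at every integer level of regularity. For \eqref{sys}, apart from the means, we only have
\begin{equation}\label{cons}
\int_\T|\bu|^2\,dx\qquad\text{and}\qquad\int_\T\Big(\tfrac12\big(u_x^2+4v_x^2+\gamma w_x^2\big)-F(\bu)\Big)dx,
\end{equation}
which control the $H^1$ norm. For other norms, almost conservation laws and smoothing estimates typically give upper bounds that are polynomial in time; see Bourgain \cite{B96}, Staffilani \cite{St} and, for \eqref{MB}, Compaan \cite{Co}. Bourgain \cite{B00} asked, for periodic Hamiltonian dispersive equations, whether such norms can really be unbounded and how fast they can grow.

We recall what is known in this direction. For the cubic Schr\"odinger equation on $\T^2$, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} obtained arbitrarily large finite growth, and Guardia and Kaloshin \cite{GK} estimated the time it takes. Unbounded orbits were found by Bourgain \cite{B96} and Hani \cite{Ha} for equations with a modified linear part or nonlinearity, and by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} on $\R\times\T^2$. G\'erard and Grellier \cite{GGr} proved that they are generic for the integrable Szeg\H{o} equation. In one dimension, Maspero and Murgante \cite{MM} obtained finite growth for a fractional quasilinear equation. Very recently, Chen constructed unbounded solutions of the cubic half-wave equation on $\T$, with exponential growth \cite{Ch1}, and of the cubic Schr\"odinger equation on $\T^2$ \cite{Ch2}.

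We have not found in the literature an unbounded orbit for a periodic KdV-type equation or system with coercive energy. Nor have we found a semilinear dispersive partial differential equation on a compact domain, with coercive energy, for which unbounded orbits are known to be generic in the whole phase space, as in the program proposed in \cite{Ha}. We prove both properties for \eqref{sys}, with a power rate. As in the well-posedness theory, an arithmetic condition enters.

\begin{mydef}\label{def:G}
For $\gamma\in(0,4)$, let $c=c_\gamma$ be the unique root in $(\frac12,4^{-1/3})$ of
\[
f_\gamma(z):=4z^3+\gamma(1-z)^3-1,\qquad\text{and set}\qquad s_\gamma:=\frac{\log(1/c)}{2\log(2c)}.
\]
We write $\gamma\in\cG$ if $c$ is a rational number with odd denominator, $f_\gamma$ has no other rational root, and none of
\begin{equation}\label{four}
12/\gamma-3,\qquad 48/\gamma-3,\qquad 12\gamma-3,\qquad 3\gamma-3
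\end{equation}
is the square of a rational number.
\end{mydef}

\begin{remark}\label{rem:G}
The map $c\mapsto\gamma=(1-4c^3)/(1-c)^3$ is a decreasing bijection from $(\frac12,4^{-1/3})$ onto $(0,4)$. Hence $s_\gamma>1$, and $s_\gamma\to1$ as $\gamma\to0$. The set $\cG$ does not contain $1$ and is dense in $(0,4)$; see Lemma~\ref{lem:dense}. Two of its elements are
\[
\gamma=\tfrac{17}{8}\quad(c=\tfrac35,\ s_\gamma<1.41),\qquad\gamma=\tfrac{31}{1000}\quad(c=\tfrac{17}{27},\ s_\gamma<1.004).
\]
\end{remark}

The problem \eqref{sys} is globally well-posed in $\cH^s$ for every $s\ge1$; see Proposition~\ref{prop:gwp}. Our main result describes the size of the solutions.

\begin{theorem}\label{thm:main}
Let $\gamma\in\cG$, and let $F$ be as in \eqref{F} with $|\kappa|\ge1$.
\begin{itemize}
\item[(a)] For every $s>1$ there is $\Theta>0$ such that each solution with datum in $\cH^s$ satisfies $\|\bu(t)\|_{H^s}\le t^\Theta$ for all large $t$.
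\item[(b)] If $s_\gamma<s<\frac32$, there is $\theta>0$ such that, for a dense set of data in $\cH^s$,
\[
\|\bu(t)\|_{H^s}\ge t^\theta\qquad\text{for all large }t.
\]
\item[(c)] If $s_\gamma<s<2$, there is $\theta>0$ such that, for a dense $G_\delta$ set of data in $\cH^s$,
\[
\limsup_{t\to\infty}\,t^{-\theta}\|\bu(t)\|_{H^s}=\infty.
\]
\end{itemize}
In (b) and (c), the space of data may be replaced by $\cH^{s'}$ for any $s'\in[s,s+\theta]$, with the growth still measured in $H^s$.
\end{theorem}

The data in (b) are explicit. One prescribes the Fourier coefficients on a set which contains $O(\log^2N)$ frequencies below $N$, and all other coefficients are arbitrary. If no rate is required, the coupling may be arbitrarily weak and $\gamma$ may be taken generic.

\begin{theorem}\label{thm:generic}
Let $1<s<2$, and let $F$ be as in \eqref{F} with $\kappa\ne0$. Put $I_s:=\{\gamma\in(0,4)\setminus\{1\}:s_\gamma<s\}$. For every $\gamma$ in a residual subset of $I_s$ which contains $I_s\cap\cG$, the data with $\sup_{t\ge0}\|\bu(t)\|_{H^s}=\infty$ form a dense $G_\delta$ subset of $\cH^s$.
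\end{theorem}

No nonlinearity beyond that of \eqref{MB} is needed. Indeed, take $F=\frac12u(v+w)^2$ and $\gamma=\frac{17}8$, rotate $(v,w)$ by $\pi/4$ and multiply the unknowns by $2$. Then Theorem~\ref{thm:main} applies to
\[
\left\{
\begin{aligned}
u_t+u_{xxx}+vv_x&=0,\\
v_t+\tfrac{49}{16}v_{xxx}+\tfrac{15}{16}w_{xxx}+(uv)_x&=0,\\
w_t+\tfrac{15}{16}v_{xxx}+\tfrac{49}{16}w_{xxx}&=0.
\end{aligned}
\right.
\]
With a small angle of rotation instead, Theorem~\ref{thm:generic} covers systems of this form in which the linear coupling is arbitrarily small. Two limitations should be stated. Our lower bounds do not reach $s\ge2$ or smooth data. Moreover, the third wave is essential to the mechanism (see Remark~\ref{rem:two}), and the existence of unbounded orbits for \eqref{MB} itself remains open.

Let us describe the proof. For $\gamma\in\cG$ there are exactly two kinds of resonant triads. In the first, a $u$-wave of frequency $n$ splits into a $v$-wave of frequency $cn$ and a $w$-wave of frequency $(1-c)n$. In the second, which is the degenerate resonance of \eqref{MB} at $\alpha=4$, the $v$-wave is converted into a $u$-wave of frequency $2cn$. A complete cycle multiplies the frequency of the $u$-wave by $2c>1$ and its squared $L^2$ norm by $c$. Its squared $H^s$ norm is therefore multiplied by
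\begin{equation}\label{Gamma}
\Gamma_s:=c\,(2c)^{2s},\qquad\text{and}\qquad\Gamma_s>1\iff s>s_\gamma.
\end{equation}
A chain of $J$ cycles is governed by the shell model \eqref{shell}. In Proposition~\ref{prop:cascade} we show that the cascade along the chain survives arbitrary errors of size $e^{-CJ}$. It is the linear dependence of the exponent on $J$ that yields a power rate. Each cycle lasts about $J$ units of its own time and is exponentially unstable, so multiplying the losses of the individual cycles would only allow errors of size $e^{-CJ^2}$. We avoid this by showing that the phases of the waves lock again at the start of every cycle.

The second ingredient, Proposition~\ref{prop:avg}, states that the $n$th Fourier coefficient of \emph{every} solution in $\cH^r$, $r\ge1$, obeys the resonant system up to an error $O(|n|^{-r-1})$ per unit time. A chain at frequency $N$ with amplitude $N^{-s}$ changes by $N^{1-2s}$ per unit time. For $s<\frac32$ the error is thus negligible by the conserved $H^1$ bound alone, and we never need to know what the rest of the solution does. We can then place infinitely many chains on top of an arbitrary trigonometric polynomial, with overlapping periods of activity. For $s<2$ we take $r=s$ and argue by contradiction.

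Several of the tools are borrowed. Passing along a chain of unstable equilibria of a resonant model is the strategy of \cite{CKSTT}, and precise control of the rates along such a chain is the theme of \cite{GK}. The use of Baire's theorem follows \cite{Ha,GGr}. Differentiation by parts goes back to Babin, Ilyin and Titi \cite{BIT}, and was used to prove smoothing and polynomial upper bounds in \cite{ET,Co}. Our shell model resembles the dyadic models of fluid mechanics \cite{KP}, and Tao \cite{Tao} also uses the amplification of a small seed to delay a transfer of energy.

The paper has five further sections. Section~\ref{sec:pre} contains notation, bilinear estimates and global well-posedness. In Section~\ref{sec:res} we classify the resonances and derive the shell model. Section~\ref{sec:growth} states the two key propositions and deduces the theorems from them. These propositions are proved in Sections~\ref{sec:tri} and~\ref{sec:shell}.

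\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $\bu=(u^1,u^2,u^3)$ and $(\alpha_1,\alpha_2,\alpha_3)=(1,4,\gamma)$. The constants $F_{jkl}$ are the third derivatives of $F$, so that $F_{122}=1$ and $F_{123}=\kappa$. Replacing $w$ by $-w$, we assume $\kappa\ge0$. All frequencies are nonzero integers, and $\widehat f(n)=\frac1{2\pi}\int_\T e^{-inx}f\,dx$. We identify a function with its sequence of Fourier coefficients and use the norm
\[
\|a\|_s^2:=\sum_{n\ne0}|n|^{2s}|a(n)|^2 .
\]
The implicit constant in $\lesssim$ may depend on $\gamma$, $F$ and the Sobolev indices.

Set $a_j(n,t):=e^{-i\alpha_jn^3t}\,\widehat{u^j}(n,t)$. Then $a(-n)=\overline{a(n)}$ and $\|a\|_s=\|\bu\|_s$, and \eqref{sys} becomes $\dot a=\cN(a,a)$, where
\begin{equation}\label{N}
\begin{gathered}
\cN_j(f,g)(n):=-\frac{in}2\sum_{k,l}F_{jkl}\sum_{n_1+n_2=n}e^{-itR}f_k(n_1)g_l(n_2),\\
R:=\alpha_jn^3-\alpha_kn_1^3-\alpha_ln_2^3 .
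\end{gathered}
\end{equation}
We have $R=n^3P_{jkl}(n_1/n)$ with $P_{jkl}(z):=\alpha_j-\alpha_kz^3-\alpha_l(1-z)^3$. Let $\mathcal Z$ be the set of all real roots, other than $0$ and $1$, of all these polynomials. It is finite, contains $\frac12$, and is symmetric under $z\mapsto1-z$. Put $d:=\operatorname{dist}(n_1,n\mathcal Z)$. For small constants $\delta_0,\delta_1>0$ depending only on $\gamma$, define
\begin{align*}
\Omega_L&:=\{|n_1|\le\delta_0|n|\},\\
\Omega_H&:=\{|n_1|,|n_2|>\delta_0|n|,\ |R|\ge\delta_1|n|(1+d)^2\},\\
\Omega_*&:=\{|n_1|,|n_2|>\delta_0|n|,\ |R|<\delta_1|n|(1+d)^2\}.
\end{align*}
Let $\cN^H$ and $\cX$ be the parts of \eqref{N} over $\Omega_H$ and $\Omega_*$, and let $\cN^L$ be twice the part over $\Omega_L$. The forms $\cN^H$ and $\cX$ are symmetric, and
\[
\cN(a,a)=\cN^L(a,a)+\cN^H(a,a)+\cX(a,a).
\]

\subsection{Basic estimates}

\begin{lemma}\label{lem:R}
Let $\gamma\in(0,4)\setminus\{1\}$. If $\delta_0$ and then $\delta_1$ are chosen small enough, the following hold.
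\begin{itemize}
\item[(a)] On $\Omega_L$ we have $|R|\gtrsim n^2|n_1|$. If $l\ne j$, then $|R|\gtrsim|n|^3$ there.
\item[(b)] On $\Omega_*$ we have $d<1$.
\item[(c)] If $\gamma\in\cG$, then $\Omega_*=\{R=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $l\neq j$, (a) follows from $\alpha_l\ne\alpha_j$. For $l=j$, it follows from
\begin{equation}\label{Rdiag}
R=n_1\big(3\alpha_jnn_2+(\alpha_j-\alpha_k)n_1^2\big).
\end{equation}
Each $P=P_{jkl}$ has degree two or three. It has no triple root, since $P''(z)=0$ implies $z\neq0$ and $P'(z)=-3\alpha_kz$. Hence $|P(z)|\gtrsim\operatorname{dist}(z,\mathcal Z)^2$ whenever $|z|,|1-z|\ge\delta_0$. This means that $|R|\gtrsim|n|d^2$ on $\Omega_H\cup\Omega_*$, which gives (b).

Let $\gamma\in\cG$. Then $P$ has rational coefficients. It is quadratic if $k=l$, and it vanishes at $0$ or $1$ if $j\in\{k,l\}$. If $j,k,l$ are distinct, it has a rational root because $f_\gamma$ does. Thus every irrational root of $P$ is a simple root and a quadratic irrational. A fraction $n_1/n$ which is not a root lies at distance $\gtrsim|n|^{-1}$ from the rational roots and, by Liouville's inequality, at distance $\gtrsim n^{-2}$ from the irrational ones. So $R\ne0$ implies $|R|\gtrsim|n|$. Together with (a) and (b), this proves (c).
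\end{proof}

Let $B^L$ and $B^H$ be obtained from $\cN^L$ and $\cN^H$ by replacing the factor $-in$ with $n/R$, and put $B:=B^L+B^H$.

\begin{lemma}\label{lem:bil}
For $s\ge1$ and $r,r'\ge0$ we have, uniformly in $t$,
\begin{align}
\|\cN(f,g)\|_{s-1}&\lesssim\|f\|_1\|g\|_s+\|f\|_s\|g\|_1,\label{b1}\\
\|B^L(f,g)\|_{r+1}&\lesssim\|f\|_0\|g\|_r,\label{b2}\\
\|B^H(f,g)\|_{r+r'}+\|\cX(f,g)\|_{r+r'-1}&\lesssim\|f\|_r\|g\|_{r'}.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
The first bound is the usual product estimate. On $\Omega_L$ we have $|n/R|\lesssim|nn_1|^{-1}$ and $|n_2|\sim|n|$, so \eqref{b2} follows from Young's inequality and $\sum|f(n_1)/n_1|\lesssim\|f\|_0$. The multipliers of $B^H$ and $n^{-1}\cX$ are $O((1+d)^{-2})$, and $|n|\lesssim|n_1|,|n_2|$ on their supports. Since $0\notin\mathcal Z$, the kernel $(1+d)^{-2}$ is uniformly summable in $n_1$ for fixed $n$, and in $n$ for fixed $n_1$. Bounding $|n_2|^{r'}|g(n_2)|$ by $\|g\|_{r'}$ and applying Schur's test gives \eqref{b3}.
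\end{proof}

A solution which is locally bounded in $\cH^1$ is locally Lipschitz in $\cH^0$ by \eqref{b1}. We may therefore integrate by parts in time term by term, all sums being absolutely convergent. This gives
\begin{equation}\label{NF}
\Big[a-B(a,a)\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\big(\cX(a,a)-B(\dot a,a)-B(a,\dot a)\big)\,dt.
\end{equation}

\subsection{Global well-posedness}

\begin{prop}\label{prop:gwp}
Let $\gamma\in(0,4)\setminus\{1\}$ and $s\ge1$. For every $\phi\in\cH^s$, \eqref{sys} has a solution $\bu\in C(\R;\cH^s)$, which is unique in $L^\infty_{\rm loc}(\R;\cH^1)$ and satisfies $\sup_t\|\bu(t)\|_1<\infty$. For every $T$, the map $\phi\mapsto\bu$ is continuous from $\cH^s$ to $C([-T,T];\cH^s)$.
\end{prop}

\begin{proof}
Since the Hessian of $F$ is symmetric, the classical energy method \cite{Ka} gives smooth solutions for smooth data, and they persist while the $H^2$ norm stays finite. The conservation of \eqref{cons} and the bound $|\int F(\bu)|\lesssim\|\bu\|_0^{5/2}\|\bu\|_1^{1/2}$ show that $\|a(t)\|_1\le C$, where $C$ depends on $\|\phi\|_1$. By Lemma~\ref{lem:bil}, the integrand in \eqref{NF} has $\cH^s$ norm at most $C\|a\|_s$, and
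\[
\|B(a,a)\|_s\le C\|a\|_{s-1}\le\tfrac12\|a\|_s+C'.
\]
Gronwall's inequality gives $\|a(t)\|_s\le Ce^{C|t|}(1+\|\phi\|_s)$. In particular, smooth solutions are global.

Let $a$ and $b$ be two solutions bounded in $\cH^s$ on $[0,T]$. Lemma~\ref{lem:bil} implies $\|B(f,g)\|_s+\|B(g,f)\|_s\lesssim\|f\|_{s-1}\|g\|_s$. Hence \eqref{NF} and \eqref{b1} yield
\begin{align*}
\|(a-b)(t)\|_s&\le C\|(a-b)(0)\|_s+C\|(a-b)(t)\|_{s-1}+C\int_0^t\|a-b\|_s,\\
\|(a-b)(t)\|_{s-1}&\le\|(a-b)(0)\|_s+C\int_0^t\|a-b\|_s .
\end{align*}
So $\|(a-b)(t)\|_s\le C\|(a-b)(0)\|_s$ on $[0,T]$, and similarly for negative times. This gives uniqueness and continuous dependence. Existence follows by approximating $\phi$ with smooth data.
\end{proof}

\section{The resonant system}\label{sec:res}

\subsection{Resonant triads}

\begin{lemma}\label{lem:dense}
The set $\cG$ is dense in $(0,4)$ and contains $\frac{17}8$ and $\frac{31}{1000}$.
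\end{lemma}

\begin{proof}
The numbers $c=\frac35+17^2m/3^k$, with integers $m$ and $k\ge0$, are dense and have odd denominators. Take such a $c$ in $(\frac12,4^{-1/3})$. In the $17$-adic integers, $\gamma\equiv\frac{17}8\pmod{17^2}$. Hence the first two numbers in \eqref{four} have valuation $-1$. The last two are congruent to $-3$, which is not a square modulo $17$. The leading coefficient of $f_\gamma$ is a unit, and $f_\gamma\equiv4z^3-1$ has exactly one root modulo $17$, which is simple. By Hensel's lemma, $f_\gamma$ has only one $17$-adic root. Thus $\gamma\in\cG$, and $m=0$ gives $\gamma=\frac{17}8$.

For $\gamma=\frac{31}{1000}$, the first two numbers in \eqref{four} have $31$-adic valuation $-1$ and the last two are negative. Moreover, $(1-4z^3)/(1-z)^3$ is at least $\frac49$ outside $(\frac12,1]$ and decreases on $(\frac12,1)$. So $c=\frac{17}{27}$ is the only real root of $f_\gamma$.
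\end{proof}

For the rest of this section let $\gamma\in\cG$, and write $c=p/q$ in lowest terms. Thus $q\ge3$ is odd.

\begin{lemma}\label{lem:X}
With the convention that $a$ vanishes at non-integer points, we have for $n>0$
\begin{equation}\label{X}
\begin{aligned}
\cX_1(a,a)(n)&=-in\Big(\tfrac12a_2(\tfrac n2)^2+\kappa\,a_2(cn)\,a_3((1-c)n)\Big),\\
\cX_2(a,a)(n)&=-in\Big(a_1(2n)\overline{a_2(n)}+\kappa\,a_1(\tfrac nc)\,\overline{a_3(\tfrac{1-c}{c}n)}\Big),\\
\cX_3(a,a)(n)&=-in\,\kappa\,a_1(\tfrac n{1-c})\,\overline{a_2(\tfrac{c}{1-c}n)}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R}(c), we must solve $\alpha_jm_0^3+\alpha_km_1^3+\alpha_lm_2^3=0$ in nonzero integers with $m_0+m_1+m_2=0$. If $j=k=l$, the left side is $3\alpha_jm_0m_1m_2\ne0$. If exactly two indices agree, say $k=l\ne j$, the equation reads
\[
9(m_1-m_2)^2/m_0^2=12\alpha_j/\alpha_k-3.
\]
The right side is $45$, or one of the numbers \eqref{four}, or $0$. Only the last case has solutions, namely $(j,k)=(1,2)$ and $m_1=m_2$. Finally, if $(j,k,l)=(1,2,3)$, then $-m_1/m_0$ is a rational root of $f_\gamma$ and hence equals $c$. Inserting these triads in \eqref{N} gives \eqref{X}.
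\end{proof}

A \emph{mode} is a pair $(j,n)$ with $j\in\{1,2,3\}$ and $n>0$. By \eqref{X}, modes interact only within the sets
\begin{equation}\label{triads}
\{(1,2n),(2,n)\}\qquad\text{and}\qquad\{(1,n),(2,cn),(3,(1-c)n)\}\quad(q\mid n).
\end{equation}

\subsection{Weighted energies}

For $r\ge1$ define
\begin{equation}\label{Q}
Q_r(a):=\sum_{n\ne0}|n|^{2r}\Big(|a_1(n)|^2+4^r|a_2(n)|^2+\frac{1-\Gamma_r}{(1-c)^{1+2r}}|a_3(n)|^2\Big).
\end{equation}

\begin{lemma}\label{lem:Q}
For $a\in\cH^r$, the derivative of $Q_r$ at $a$ in the direction $\cX(a,a)$ vanishes. If $r<s_\gamma$, then $Q_r^{1/2}$ is a norm equivalent to $\|\cdot\|_r$.
\end{lemma}

\begin{proof}
By \eqref{X}, the first interaction in \eqref{triads} changes the squared moduli of its two modes at opposite rates, and these modes have the same weight in $Q_r$. The second interaction changes the squared moduli of its three modes at rates in the ratio $1:-c:-(1-c)$. Its weighted contribution is a multiple of $1-\Gamma_r-(1-\Gamma_r)=0$. The sums converge absolutely by the proof of \eqref{b3}. The last claim follows from \eqref{Gamma}.
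\end{proof}

\begin{remark}\label{rem:two}
Thus $s_\gamma$ is the index at which $Q_r$ ceases to be definite. For the two-component system \eqref{MB}, the same computation gives $v$ the weight $(c_1|c_1|^{2r}+c_2|c_2|^{2r})^{-1}$, which is positive for every $r$. The three-wave resonant system of \eqref{MB} therefore has no cascade.
\end{remark}

\subsection{Chains and the shell model}

Let $J\ge1$, and let $N$ be $q^J$ times a positive integer coprime to $2q$. Set $N_j:=(2c)^jN$. The \emph{chain} $\Lambda(J,N)$ consists of the $3J+1$ modes
\[
(1,N_j)\quad(0\le j\le J),\qquad(2,cN_j),\ (3,(1-c)N_j)\quad(0\le j<J).
\]
Since $N_0$ is odd and $q\nmid N_J$, the chain is a connected component for the interactions \eqref{triads}. In particular, chains of different lengths are disjoint. Put
\begin{equation}\label{param}
\mu:=2c^{3/2}\in(0,1),\qquad\beta:=\frac{\kappa\sqrt{1-c}}c,\qquad\nu:=2\beta\mu=4\kappa\sqrt{c(1-c)}.
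\end{equation}
Note that $\nu>\frac32$ if $\kappa\ge1$. Given an amplitude $A>0$, let $\omega:=c^{3/2}AN$ and define the \emph{shell variables} $z=(u_j,v_j,w_j)\in\mathbb C^{3J+1}$ by
\begin{equation}\label{shellvar}
\begin{gathered}
a_1(N_j,t)=-iAc^{j/2}u_j(\omega t),\qquad a_2(cN_j,t)=Ac^{(j+1)/2}v_j(\omega t),\\
a_3((1-c)N_j,t)=-A\sqrt{1-c}\,c^{j/2}w_j(\omega t).
\end{gathered}
\end{equation}
Since $N_jc^{j/2}=N\mu^j$, the restriction of $\dot a=\cX(a,a)$ to the chain becomes
\begin{equation}\label{shell}
\left\{
\begin{aligned}
\dot u_j&=\mu^{j-1}v_{j-1}^2-\beta\mu^jv_jw_j,&&0\le j\le J,\\
\dot v_j&=\mu^j\big(\beta u_j\overline{w_j}-u_{j+1}\overline{v_j}\big),&&0\le j<J,\\
\dot w_j&=\beta\mu^ju_j\overline{v_j},&&0\le j<J,
\end{aligned}
\right.
\end{equation}
with $v_{-1}=v_J=w_J=0$. We abbreviate this as $\dot z=X(z)$, and $|z|$ denotes the maximum norm. Let
\[
E_j^-:=\sum_{l<j}\big(|u_l|^2+|v_l|^2\big),\qquad E_j^+:=\sum_{l\ge j}\big(|u_l|^2+|v_l|^2\big).
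\]
Direct differentiation gives the Manley--Rowe relations
\begin{equation}\label{MR}
\dot E_j^+=-\dot E_j^-=2\mu^{j-1}\Re\big(\overline{u_j}v_{j-1}^2\big),\qquad\frac d{dt}\Big(|w_j|^2-|v_j|^2-E_{j+1}^+\Big)=0.
\end{equation}
Moreover, for any real $\vartheta_0,\dots,\vartheta_J$, the system \eqref{shell} is invariant under the rotation
\begin{equation}\label{rot}
(u_j,v_j,w_j)\longmapsto\big(e^{i\vartheta_j}u_j,\ e^{i\vartheta_{j+1}/2}v_j,\ e^{i(\vartheta_j-\vartheta_{j+1}/2)}w_j\big).
\end{equation}

We call $z^0$ a \emph{seeded state} if $u_0=1$, $w_j=\sigma_j\in(0,2^{-j}]$ for $0\le j<J$, and all its other entries vanish. Let $\psi$ be the real trigonometric polynomial supported on the chain whose shell variables are $z^0$. For $1\le s\le2$ we have $\Gamma_s\le16c^5<2$, and so
\begin{equation}\label{size}
\|\psi\|_s\lesssim AN^s\qquad\text{uniformly in }J.
\end{equation}
In the other direction, \eqref{shellvar} shows that for $s_\gamma<s\le2$ and every $j$,
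\begin{equation}\label{lower}
\|\bu(t)\|_s^2\ge c^5A^2N^{2s}\,\Gamma_s^{\,j}\,E_j^+(\omega t).
\end{equation}

\begin{lemma}\label{lem:lasalle}
If $\beta>0$, the solution of \eqref{shell} starting from a seeded state satisfies $u_J(t)\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The solution is real. By \eqref{MR} it is bounded, $E_0^+=1$, and $w_j\ge\sigma_j$. Since $u_J$ is nondecreasing, it is constant on the limit set of the orbit. Along any solution in this invariant set we thus have $v_{J-1}\equiv0$. The equation for $v_{J-1}$ then gives $u_{J-1}\equiv0$, the equation for $u_{J-1}$ gives $v_{J-2}\equiv0$, and so on down to $u_0\equiv0$. Hence $u_J=1$ on the limit set.
\end{proof}

\section{Growth of Sobolev norms for \eqref{sys}}\label{sec:growth}

\subsection{Averaging and stability of the cascade}

The theorems rest on the next two propositions. Their proofs are postponed to Section~\ref{sec:tri} and Section~\ref{sec:shell}, respectively.

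\begin{prop}\label{prop:avg}
Let $\gamma\in\cG$, $r\ge1$, $M\ge1$ and $0\le t_1-t_0\le1$. If a solution satisfies $\|a(t)\|_r\le M$ on $[t_0,t_1]$, then for every $n\ne0$,
\begin{equation}\label{avg}
\Big|a(n,t_1)-a(n,t_0)-\int_{t_0}^{t_1}\cX(a,a)(n)\,dt\Big|\lesssim M^4|n|^{-r-1}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:cascade}
Let $0<\mu<1$ and $\nu=2\beta\mu>\frac32$. There is a constant $C_1$ such that, for every large $J$, there is a seeded state $z^0$ with the following property. If $z:[0,\mu^{-2J}]\to\mathbb C^{3J+1}$ is continuous and
\begin{equation}\label{pseudo}
\Big|z(t)-z^0-\int_0^tX(z)\,dt'\Big|\le e^{-C_1J}\qquad\text{for }0\le t\le\mu^{-2J},
\end{equation}
then $E^+_{\lceil J/2\rceil}(t)\ge\frac14$ for $\mu^{-2J/3}\le t\le\mu^{-J}$.
\end{prop}

To connect the two, suppose that $\omega\le1\le L$ and that $\|\bu(t)\|_r\le M$ on $[0,L/\omega]$. We sum \eqref{avg} over at most $2L/\omega$ time intervals and use that all frequencies of the chain are at least $(1-c)N$. The shell variables of $\bu$ then satisfy
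\begin{equation}\label{defect}
\Big|z(t)-z(0)-\int_0^tX(z)\,dt'\Big|\lesssim c^{-J/2}\,L\,M^4A^{-2}N^{-r-2}\qquad\text{for }0\le t\le L.
\end{equation}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $1<r<\min\{s,s_\gamma,\frac32\}$. On $[t_0,t_0+1]$ let $b(t):=a(t_0)+\int_{t_0}^t\cX(a,a)$. Proposition~\ref{prop:avg} at the level of $\cH^1$ gives $|(a-b)(n)|\le Cn^{-2}$, and hence $\|a-b\|_r\le C$, with $C$ independent of $t_0$. Since $\dot b=\cX(b,b)+\cX(a+b,a-b)$, Lemma~\ref{lem:Q} and \eqref{b3} give
\[
\frac d{dt}Q_r(b)\lesssim\|a+b\|_1\|a-b\|_r\|b\|_r\le CQ_r(b)^{1/2}.
\]
Therefore $Q_r(a(t))^{1/2}\le Q_r(a(t_0))^{1/2}+C$ on $[t_0,t_0+1]$, and so $\|a(t)\|_r\le C(1+t)$.

Now suppose that $\|a(t)\|_r\le C(1+t)^m$ for some $r\in(1,s)$, and let $r':=\min\{s,\,2r-1,\,r+\frac14\}$. By \eqref{avg} and \eqref{b3}, the increment of $a$ in $\cH^{r'}$ within $[t,t+1]$ is at most $C(1+t)^{4m}$. Thus $\|a(t)\|_{r'}\le C(1+t)^{4m+1}$. We reach $r'=s$ after finitely many steps, whose number does not depend on the solution.
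\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let $s_\gamma<s<2$. Take $r:=1$ if $s<\frac32$ and $r:=s$ otherwise, so that
\[
\eta:=r+2-2s\in(0,2-s].
\]
Choose an integer $\ell$ coprime to $2q$, and then $\epsilon\in(0,\eta/16]$, such that
\begin{equation}\label{choice}
(q\ell)^{\eta/2}\ge2e^{C_1}c^{-1/2}\mu^{-2},\qquad(q\ell)^{4\epsilon}\le\Gamma_s^{1/4}.
\end{equation}
For each large $J$ we use the chain $\Lambda(J,N)$ with
\[
N=(q\ell)^J,\qquad A=N^{-s-2\epsilon},\qquad\omega=\omega_J=c^{3/2}N^{1-s-2\epsilon}.
\]
Fix $C_2$ with $\mu^{-2J}/\omega_J\le e^{C_2J}$ for all $J$, and then $\theta\in(0,\epsilon]$ with
\begin{equation}\label{theta}
e^{2\theta C_2}\le\Gamma_s^{1/8},\qquad e^{4\theta C_2}\le(q\ell)^{\eta/4}.
\end{equation}

Let $\psi_J$ be the trigonometric polynomial on the $J$th chain which corresponds to the seeded state of Proposition~\ref{prop:cascade}. By \eqref{size}, $\|\psi_J\|_{s+\epsilon}\lesssim(q\ell)^{-\epsilon J}$. Hence the data
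\begin{equation}\label{data}
\phi=\phi_0+\sum_{J\ge J_0}\psi_J,
\end{equation}
where $\phi_0$ is a mean-zero trigonometric polynomial and $J_0$ is large, are dense in $\cH^{s'}$ for every $s'\in[s,s+\theta]$. The chains are disjoint, so for large $J$ the shell variables of $\phi$ on the $J$th chain are exactly the seeded state.

Let $\bu$ be the solution with datum \eqref{data}. We claim that
\begin{equation}\label{claim}
\sup_{t\ge0}\,(1+t)^{-\theta}\|\bu(t)\|_r<\infty\quad\Longrightarrow\quad\|\bu(t)\|_s\gtrsim t^{2\theta}\ \text{ for all large }t.
\end{equation}
Under the hypothesis, \eqref{theta} allows us to use \eqref{defect} with $L=\mu^{-2J}$ and $M^4\le CN^{\eta/4}$. By \eqref{choice}, the right side of \eqref{defect} is at most
\[
C\big(c^{-1/2}\mu^{-2}\big)^JN^{\eta/4+4\epsilon-\eta}\le C\,2^{-J}e^{-C_1J}.
\]
So \eqref{pseudo} holds for large $J$. Proposition~\ref{prop:cascade}, \eqref{lower} and \eqref{choice} now give
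\[
\|\bu(t)\|_s^2\gtrsim N^{-4\epsilon}\Gamma_s^{J/2}\ge\Gamma_s^{J/4}\qquad\text{for }t\in\big[\mu^{-2J/3}/\omega_J,\ \mu^{-J}/\omega_J\big].
\]
The ratio $\omega_{J+1}/\omega_J$ is constant, while $\mu^{-J/3}\to\infty$. Consecutive intervals therefore overlap for large $J$, and together they cover a half-line. On the $J$th interval, $t^{2\theta}\le\Gamma_s^{J/8}$ by \eqref{theta}. This proves \eqref{claim}.

If $s<\frac32$, then $r=1$ and the hypothesis of \eqref{claim} holds by Proposition~\ref{prop:gwp}. This proves (b). If $s\ge\frac32$, then $r=s$ and the conclusion of \eqref{claim} contradicts its hypothesis, so the hypothesis is false. In both cases, all data \eqref{data} belong to
\[
\bigcap_{m\ge1}\ \bigcup_{t\ge0}\ \big\{\phi\in\cH^{s'}:\ \|\bu(t)\|_s>m(1+t)^\theta\big\}.
\]
This is a $G_\delta$ set by Proposition~\ref{prop:gwp}, and (c) follows.
\end{proof}

\subsection{Weak coupling and generic dispersion}

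\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For an integer $M\ge1$, let
\[
\mathcal B_M:=\Big\{(\gamma,\phi)\in I_s\times\cH^s:\ \sup_{t\ge0}\|\bu(t)\|_s\le M\Big\}.
\]
This set is closed in $I_s\times\cH^s$. Indeed, along a convergent sequence in $\mathcal B_M$, the solutions have a subsequence converging in $C_{\rm loc}([0,\infty);\cH^1)$, by the equation and the Arzel\`a--Ascoli theorem. The limit solves the limiting problem and obeys the same bound, and uniqueness applies.

Let $\gamma\in I_s\cap\cG$, and suppose that the slice of $\mathcal B_M$ at $\gamma$ contains a ball. We may assume that its center $\phi_0$ is a trigonometric polynomial. Take the seeded state with $\sigma_j=2^{-j}$, and let $A=\epsilon N^{-s}$. By \eqref{size}, there is $\epsilon>0$, independent of $J$ and $N$, such that $\phi_0+\psi$ lies in the ball.

Fix $J$. By Lemma~\ref{lem:lasalle}, the exact solution of \eqref{shell} has $u_J(L)\ge\frac12$ for some $L\ge1$. Now let $N\to\infty$. The right side of \eqref{defect} with $r=s$ is $O(N^{s-2})$, so by Gronwall's inequality the shell variables of the solution with datum $\phi_0+\psi$ converge to the exact solution on $[0,L]$. Then \eqref{lower} gives $M^2\ge\frac14c^5\epsilon^2\Gamma_s^J$, which is false for large $J$.

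Thus the slices of $\mathcal B_M$ at $\gamma\in I_s\cap\cG$ are nowhere dense, and the theorem holds for these $\gamma$. By Lemma~\ref{lem:dense}, each $\mathcal B_M$ is also nowhere dense in $I_s\times\cH^s$. The Kuratowski--Ulam theorem \cite[Theorem~8.41]{Ke} shows that the slice of the meager set $\bigcup_M\mathcal B_M$ is meager for a residual set of $\gamma$.
\end{proof}

\section{Trilinear estimates}\label{sec:tri}

This section proves Proposition~\ref{prop:avg}.

\subsection{Reduction to two trilinear terms}

We call a term \emph{acceptable} if its contribution to \eqref{avg} is $O(M^4|n|^{-r-1})$. Note that $|n|^{-2r}\le|n|^{-r-1}$. By \eqref{b1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{apriori}
|a(m)|\le M|m|^{-r},\quad\sum_m|a(m)|\lesssim M,\quad|\dot a(m)|\lesssim M^2|m|^{1-r},\quad\sum_m\frac{|\dot a(m)|}{|m|}\lesssim M^2.
\end{equation}
Write $\dot a=\cN^L(a,a)+G$ with $G:=\cN^H(a,a)+\cX(a,a)$. Both input frequencies in $G(m)$ are $\gtrsim|m|$, so
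\[
|G(m)|\lesssim M^2|m|^{1-2r}\le M^2|m|^{-r}.
\]
The multiplier bounds in the proof of Lemma~\ref{lem:bil} give
\begin{align*}
|B^L(f,g)(n)|&\lesssim\frac1{|n|}\sum_{n_1}\frac{|f(n_1)|}{|n_1|}\ \sup_{|n_2|\sim|n|}|g(n_2)|,\\
|B^H(f,g)(n)|&\lesssim\sup_{|n_1|\gtrsim|n|}|f(n_1)|\ \sup_{|n_2|\gtrsim|n|}|g(n_2)|.
\end{align*}
Hence $B(a,a)$, $B^L(\dot a,a)$, $B^L(a,G)$ and $B^H(a,G)$ are acceptable. By \eqref{NF} and the symmetry of $B^H$, it remains to bound the time integrals of $B^H(a,\cN^L(a,a))$ and $B^L(a,\cN^L(a,a))$. Up to a constant factor, the $j$th component of each is
\begin{equation}\label{tri}
\int_{t_0}^{t_1}\sum F_{jkl}F_{lk'l'}\,\frac{nn_2}R\,e^{-it\Phi}\,a_k(n_1)\,a_{k'}(n_3)\,a_{l'}(n_4)\,dt.
\end{equation}
Here $n=n_1+n_2$, $n_2=n_3+n_4$, $|n_3|\le\delta_0|n_2|$, the pair $(n_1,n_2)$ lies in $\Omega_H$ or in $\Omega_L$, and
\[
\Phi:=R+R',\qquad R':=\alpha_ln_2^3-\alpha_{k'}n_3^3-\alpha_{l'}n_4^3 .
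\]
By Lemma~\ref{lem:R}(a), $|R'|\gtrsim n_2^2|n_3|$.

\subsection{Estimate in $\Omega_H$}

In this region $|n_1|,|n_2|,|n_4|\gtrsim|n|$.

\textbf{Case 1.} $|R|\ge\frac12|R'|$.

Then $|nn_2/R|\lesssim|n_3|^{-1}$. Applying the Cauchy--Schwarz inequality in $n_1$ for fixed $n_3$, and then summing in $n_3$, we obtain the bound $O(M^3|n|^{-2r})$.

\textbf{Case 2.} $|R|<\frac12|R'|$.

Then $|\Phi|\gtrsim n_2^2|n_3|$, and we integrate by parts in time. The new multiplier satisfies
\[
\Big|\frac{nn_2}{R\Phi}\Big|\lesssim\frac1{(1+d)^2\,|n|\,|n_3|}.
\]
We bound the factors at $n_1$ and $n_4$ pointwise by \eqref{apriori}, sum in $n_1$ against $(1+d)^{-2}$, and sum the remaining factor in $n_3$ against $|n_3|^{-1}$. At most one factor is differentiated, so the result is $O(M^4|n|^{-1}|n|^{1-2r})$, which is acceptable.

\subsection{Estimate in $\Omega_L$}

In this region $n_2$ and $n_4$ both equal $n(1+O(\delta_0))$. By \eqref{apriori}, any part of the multiplier $nn_2/R$ of size $O(|n|^{-1})$ gives an acceptable term. By Lemma~\ref{lem:R}(a), this disposes of $l\ne j$. For $l=j$, \eqref{Rdiag} gives
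\[
\frac{nn_2}R=\frac1{3\alpha_jn_1}+O\big(|n|^{-1}\big).
\]
We may therefore assume that $l=j$ and that the multiplier in \eqref{tri} is $1/n_1$. Put $n_*:=\frac12\delta_0|n|^{2/3}$.

\textbf{Case 1.} $|n_1|>n_*$.

This part is acceptable because
\[
\sum_{|n_1|>n_*}\frac{|a(n_1)|}{|n_1|}\lesssim n_*^{-3/2}\|a\|_1\lesssim\frac M{|n|}.
\]

\textbf{Case 2.} $|n_1|\le n_*$, and either $l'\ne j$ or $m:=n_1+n_3\ne0$.

We have $\Phi=\alpha_jn^3-\alpha_{l'}n_4^3-\alpha_kn_1^3-\alpha_{k'}n_3^3$. If $l'\ne j$, then $|\Phi|\gtrsim|n|^3$. If $l'=j$, then $|n^3-n_4^3|\ge n^2|m|$, while
\[
|n_1|^3+|n_3|^3\le C\big(|n_1|^3+|m|^3\big)\le C\delta_0^2n^2|m|
\]
with an absolute constant $C$. So $|\Phi|\gtrsim n^2$ in both cases, provided that $\delta_0$ was chosen small. After an integration by parts the multiplier is $O(n^{-2}|n_1|^{-1})$. By \eqref{apriori} and $|n_3|\le|n|$, the time derivative costs at most a factor $M|n|$. The result is $O(M^4|n|^{-r-1})$.

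\textbf{Case 3.} $|n_1|\le n_*$, $l'=j$ and $n_3=-n_1$.

Now $n_4=n$, and the restrictions $|n_1|\le\delta_0|n|$ and $|n_3|\le\delta_0|n_2|$ hold automatically. After summation over $k$ and $k'$, the integrand is
\[
a_j(n)\sum_{0<|n_1|\le n_*}\frac1{n_1}\Big|\sum_kF_{jjk}\widehat{u^k}(n_1)\Big|^2 .
\]
Since $\bu$ is real, the summand is odd in $n_1$, and the sum vanishes.

This completes the proof of Proposition~\ref{prop:avg}.

\section{Estimates for the shell model}\label{sec:shell}

This section proves Proposition~\ref{prop:cascade}. Note that $\nu>\frac32$ implies $\beta>\frac12$.

\subsection{One cycle}

\begin{lemma}\label{lem:cycle}
Let $\beta>\frac12$ and $0<\delta\le\frac12$. Consider a real solution of
\begin{equation}\label{block}
u'=-\beta vw,\qquad v'=\beta uw-Uv,\qquad w'=\beta uv,\qquad U'=v^2,
\end{equation}
whose data at $\tau=0$ satisfy $w=\delta$, $U\ge0$, $v^2+U^2\le\delta^2$ and $u=(1-v^2-U^2)^{1/2}$. Then there is $w_\infty\in[1,2]$ such that for $\tau\ge0$,
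\[
|u|+|v|\le Ce^{-\tau/2},\qquad|U-1|+|w-w_\infty|\le Ce^{-\tau},
\]
where $C$ depends only on $\beta$ and $\delta$.
\end{lemma}

\begin{proof}
The quantities $u^2+v^2+U^2=1$ and $u^2+w^2=:w_\infty^2\in[1,2]$ are conserved. In particular, $w^2\ge U^2$. If $v(0)=0$, then $v'(0)>0$. Hence the nondecreasing function $U$ is positive for $\tau>0$, and $w\ge U$. On the limit set $U$ is a positive constant. So $v\equiv0$ there, and consequently $u\equiv0$. Thus $u^2+v^2=1-U^2$ decreases to $0$. By Dini's theorem the convergence is uniform over the compact set of admissible data.

The conservation laws give $U=1+O(u^2+v^2)$ and $w=w_\infty+O(u^2)$. Hence $y=(u,v)$ satisfies $y'=\mathsf M_-y+O(|y|^3)$, where
\begin{equation}\label{Mpm}
\mathsf M_\pm:=\begin{pmatrix}0&-\beta w_\infty\\ \beta w_\infty&\pm1\end{pmatrix}.
\end{equation}
Since $\beta w_\infty\ge\beta>\frac12$, the two eigenvalues of $\mathsf M_\pm$ have real part $\pm\frac12$ and are uniformly separated. So $\|e^{\tau\mathsf M_\pm}\|\le Ce^{\pm\tau/2}$. Duhamel's formula, started at a time when $|y|$ is small, gives the stated rates.
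\end{proof}

\subsection{Setup}

We choose $\delta$ small, then $K$ large, and then $J$ large. Constants $C_*$, and those in $O_*(\cdot)$, depend only on $\beta$ and $\mu$. Constants $C$, and those in $O(\cdot)$, may also depend on $\delta$. No constant depends on $K$, $J$ or $j$. Set
\[
C_1:=K^2,\qquad L:=\mu^{-2J},\qquad T_j:=K(2J-j),\qquad\sigma_0:=\delta,\qquad\sigma_{j+1}:=e^{-\nu T_j/2}.
\]
Since $T_j\ge KJ$, for large $K$ we have $\sigma_j\le2^{-j}$ and $L\le e^{T_j/8}$. Let $z^0$ be the seeded state with these $\sigma_j$.

The symbol $\fe$ denotes any quantity bounded by $e^{(C_*K-K^2)J}$. This class is unchanged under multiplication by fixed powers of $J$, $L$ and $\sigma_j^{-1}$. For large $K$, the quantities $\fe$ are negligible compared with all the powers of $e^{-T_j}$ that occur below.

We replace $z$ by $z^0+\int_0^tX(z)$, which by \eqref{pseudo} changes it by $\fe$. The new curve is $C^1$, starts at $z^0$, and satisfies $\dot z=X(z)+\fe$ as long as $|z|\le3$. Then \eqref{MR} gives
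\begin{equation}\label{MRe}
E_j^-+E_j^+=1+\fe,\qquad|w_j|^2=\sigma_j^2+|v_j|^2+E_{j+1}^++\fe.
\end{equation}
These relations imply $|z|\le2$, so by continuity they hold on all of $[0,L]$. In particular, $|w_j|\ge\sigma_j/2$ and $|v_j|^2+E_{j+1}^+\le|w_j|^2$. From \eqref{shell} and \eqref{MR} we further obtain
\begin{equation}\label{three}
\begin{gathered}
|\dot E_j^-|\le2\mu^{j-1}|u_j|E_j^-+\fe,\qquad\frac d{dt}\log|w_j|\le\beta\mu^j|u_j|+\fe,\\
E_{j+1}^+(t)^{1/2}\le\int_0^t\mu^j|w_j|^2\,dt'+\fe.
\end{gathered}
\end{equation}

We say that $t_j$ is a \emph{$j$th transition time} if the following hold.
\begin{itemize}
\item[(i)] $|w_j(t_j)|=\delta$ and $E_j^-(t_j)\le e^{-T_j}$.
\item[(ii)] $|w_l|\le2\sigma_l$ on $[0,t_j]$ for all $j<l<J$.
\item[(iii)] After a rotation \eqref{rot} which makes $u_j(t_j)$ and $w_j(t_j)$ positive,
\[
\Re u_{j+1}(t_j)\ge0,\qquad|\Im v_j(t_j)|+|\Im u_{j+1}(t_j)|\le e^{-T_j}.
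\]
\end{itemize}
Clearly $t_0=0$ is a $0$th transition time.

\begin{lemma}\label{lem:step}
Let $0\le j\le J-2$, and let $t_j\le L/2$ be a $j$th transition time. Then there is a $(j+1)$th transition time $t_{j+1}=t_j+\mu^{-j}(T_j+O(1))$, and $E_j^+\ge\frac12$ on $[t_j,t_{j+1}]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cascade}]
By induction, Lemma~\ref{lem:step} gives transition times $t_j\le C_*KJ\mu^{-j}\le L/2$ for all $j\le J-1$. For large $J$ we have
\[
t_{\lceil J/2\rceil}\le\mu^{-2J/3},\qquad t_{J-1}\ge\tfrac12KJ\mu^{2-J}\ge\mu^{-J}.
\]
Each $t\in[\mu^{-2J/3},\mu^{-J}]$ thus lies in some $[t_j,t_{j+1}]$ with $j\ge\lceil J/2\rceil$, and there $E^+_{\lceil J/2\rceil}\ge E_j^+\ge\frac12$. Returning to the original curve changes this quantity by $\fe$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}

Apply the rotation in (iii). We use the time $\tau:=\mu^j(t-t_j)$ and write $T:=T_j$, $\sigma:=\sigma_{j+1}=e^{-\nu T/2}$ and
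\[
(u,v,w,U,V,W,Z):=(u_j,v_j,w_j,u_{j+1},v_{j+1},w_{j+1},u_{j+2}).
\]
We only consider $0\le\tau\le\frac54T$, for which $t\le L$. Up to errors $\fe$,
\begin{equation}\label{seven}
\begin{gathered}
u'=-\beta vw+f,\qquad v'=\beta u\overline w-U\overline v,\qquad w'=\beta u\overline v,\qquad U'=v^2-\tfrac\nu2VW,\\
V'=\tfrac\nu2U\overline W-\mu Z\overline V,\qquad W'=\tfrac\nu2U\overline V,\qquad Z'=\mu V^2+g,
\end{gathered}
\end{equation}
where $f:=\mu^{-1}v_{j-1}^2$ and $g:=-\beta\mu^2v_{j+2}w_{j+2}$. By (ii), \eqref{MRe} and \eqref{three},
\begin{equation}\label{Wup}
|V|,|Z|\le|W|\le3\sigma e^{\nu\tau/2}=3e^{-\nu(T-\tau)/2}.
\end{equation}

\textbf{Step 1. The $j$th cycle is completed.}

Let $(u_*,v_*,w_*,U_*)$ be the solution in Lemma~\ref{lem:cycle} with $v_*(0)=\Re v(0)$ and $U_*(0)=\Re U(0)$. By (i), (iii), \eqref{MRe} and \eqref{Wup}, these data are admissible and differ from $(u,v,w,U)(0)$ by $O(e^{-T})$. Put
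\[
D:=(u-u_*,v-v_*),\qquad m(\tau):=\sup_{0\le\tau'\le\tau}e^{-\tau'/2}|D(\tau')|.
\]
We work on the largest interval $[0,\tau_1]\subset[0,T]$ on which $|D|\le e^{-\tau/2}$. There $|u|+|v|\le Ce^{-\tau/2}$, so \eqref{three} gives $E_j^-\le Ce^{-T}$ and hence $|f|\le Ce^{-T}$. Integrating the equations for $w$ and $U$, we find
\begin{equation}\label{Delta}
\Delta:=|w-w_*|+|U-U_*|\le C\big(e^{-T}+\tau\,m(\tau)+e^{-\nu(T-\tau)}\big).
\end{equation}
Let $\mathsf M$ be the real-linear map of $\mathbb C^2$ which acts by $\mathsf M_-$ on real parts and by $\mathsf M_+$ on imaginary parts; see \eqref{Mpm}. Then $\|e^{\tau\mathsf M}\|\le Ce^{\tau/2}$ for $\tau\ge0$, and
\[
D'=\mathsf MD+O\big(e^{-\tau}|D|+e^{-\tau/2}\Delta+e^{-T}\big).
\]
Since $\nu>1$, we have $\int_0^Te^{-\tau}e^{-\nu(T-\tau)}d\tau\le Ce^{-T}$. Duhamel's formula and \eqref{Delta} therefore give
\[
m(\tau)\le Ce^{-T}+C\int_0^\tau(1+\tau')e^{-\tau'}m(\tau')\,d\tau'.
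\]
By Gronwall's inequality, $m\le Ce^{-T}$, that is, $|D|\le Ce^{\tau-T}e^{-\tau/2}$. It follows that $\tau_1\ge T-C$.

On $[0,\tau_1]$ we have $E_{j+1}^-=E_j^-+|u|^2+|v|^2\le Ce^{-\tau}$. Afterwards we use $(E_{j+1}^-)'\le3E_{j+1}^-+\fe$. Altogether,
\begin{equation}\label{env}
E_{j+1}^-\le Ch(\tau),\qquad h(\tau):=e^{-\tau}+e^{3\tau-4T},\qquad0\le\tau\le\tfrac54T.
\end{equation}
The integral of $h$ over this interval is at most $2$, and $h\le Ce^{-T/4}$ on $[\tau_1,\frac54T]$. Since $E_j^-\le E_{j+1}^-$, we conclude that $E_j^-\le Ce^{-T/4}$, and hence $E_j^+\ge\frac12$, on all of $[0,\frac54T]$.

\textbf{Step 2. The next seed grows.}

Let $\tau_*$ be the first time at which $|W|=\delta$, or $\frac54T$ if there is no such time. By \eqref{Wup}, $\tau_*\ge T-C$. We introduce
\[
\zeta:=\frac{\overline UV}{\overline W},\qquad\chi:=\frac{\overline U^2Z}{\overline W^2}.
\]
Both quantities are invariant under the rotations \eqref{rot}.

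By (ii) and \eqref{MRe}, $|V(0)|\le0.9|W(0)|$, so $|V(0)+\overline W(0)|\ge\sigma/20$. On a fixed interval $[0,\tau_0]$, \eqref{Delta} and \eqref{Wup} give $U=U_*+o(1)$ and $Z=o(1)$ as $J\to\infty$. Thus
\[
(V\pm\overline W)'=\pm\tfrac\nu2U_*\,(V\pm\overline W)+o(\sigma).
\]
Recall that $U_*\to1$ as $\tau\to\infty$, uniformly in the data. Using also \eqref{env}, we can fix $\tau_0=\tau_0(\beta,\mu,\delta)$ such that, for large $J$,
\[
|\zeta(\tau_0)-1|\le\delta,\qquad E_{j+1}^-\le\delta\ \text{ on }[\tau_0,\tau_*].
\]
On $[\tau_0,\tau_*]$, \eqref{MRe} gives $\big|1-|U|^2\big|\le E_{j+1}^-+|W|^2\le2\delta$. Set $\rho:=|W|^2/|U|^2$ and $\xi:=\overline v^2/\overline U$. Using $\overline V\,\overline W/\overline U=\rho\overline\zeta$, we derive from \eqref{seven}, up to errors $\fe$,
\begin{align}
(\log|W|)'&=\tfrac\nu2\Re\zeta,\label{eqW}\\
\zeta'&=\tfrac\nu2\big(|U|^2-\zeta^2-\rho|\zeta|^2\big)-\mu\rho\chi\overline\zeta+\xi\zeta,\label{eqzeta}\\
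\chi'&=\mu\zeta^2-\nu\big(\zeta+\rho\overline\zeta\big)\chi+2\xi\chi+g\,\overline U^2/\overline W^2.\label{eqchi}
\end{align}
Since $|\zeta|\le2$ and $\rho|\chi|=|Z|\le|W|$, equation \eqref{eqzeta} has the form
\[
\zeta'=\tfrac\nu2(1-\zeta^2)+O_*\big(E_{j+1}^-+|W|\big).
\]
As long as $|\zeta-1|\le1$, we therefore have almost everywhere
\begin{equation}\label{zeta1}
|\zeta-1|'\le-\tfrac\nu2|\zeta-1|+C_*\big(E_{j+1}^-+|W|\big).
\end{equation}
For small $\delta$, this gives $|\zeta-1|\le C_*\delta$ on $[\tau_0,\tau_*]$. Then $(\log|W|)'\ge\nu/4$ by \eqref{eqW}, and so
\begin{equation}\label{Wint}
\int_{\tau_0}^\tau|W|^k\,d\tau'\le C_*|W(\tau)|^k,\qquad k=1,2.
\end{equation}
Integrating \eqref{zeta1} and using \eqref{env} and \eqref{Wint}, we get $\int_{\tau_0}^{\tau_*}|\zeta-1|\le C$. Now \eqref{eqW} yields
\begin{equation}\label{Wlow}
|W|\ge C^{-1}\sigma e^{\nu\tau/2}\qquad\text{on }[\tau_0,\tau_*].
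\end{equation}
Hence $\tau_*=T+O(1)$ and $|W(\tau_*)|=\delta$. Put $t_{j+1}:=t_j+\mu^{-j}\tau_*$. The bound \eqref{env} becomes
\begin{equation}\label{env2}
E_{j+1}^-\le Ce^{-\tau}\qquad\text{on }[0,\tau_*].
\end{equation}
Since $e^{-T_{j+1}}=e^Ke^{-T}$ and $C$ does not depend on $K$, condition (i) holds at $t_{j+1}$ for large $K$.

\textbf{Step 3. The later seeds do not grow.}

Up to the time $\tau=\tau_0$, including the whole interval $0\le t\le t_j$, we have $|w_{j+1}|\le C\sigma$. So \eqref{three} gives $(E_{j+2}^+)^{1/2}\le CL\sigma^2$ up to that time. By \eqref{three} and \eqref{Wint},
\begin{equation}\label{ahead}
(E_{j+2}^+)^{1/2}\le CL\sigma^2+C_*|W|^2\qquad\text{on }[\tau_0,\tau_*].
\end{equation}
For $l\ge j+2$ we have $\mu^l|u_l|\le\mu^j(E_{j+2}^+)^{1/2}$. Using \eqref{three} and \eqref{Wint} once more, we obtain on $[0,t_{j+1}]$
\[
\log\big(|w_l|/\sigma_l\big)\le CL^2\sigma^2+C_*\delta^2\le\log2,
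\]
because $L^2\sigma^2\le e^{-T}$ and $\delta$ is small. This is condition (ii) at $t_{j+1}$.

\textbf{Step 4. The phases lock.}

We now work on $[\frac14T,\tau_*]$. There \eqref{Wlow} gives $|W|^2\ge C^{-1}\sigma^2e^{3T/8}$. Since $L\le e^{T/8}$, \eqref{ahead} implies $|\chi|\le C_*$ for large $J$. By \eqref{env2}, $|\xi|\le Ce^{-\tau}$. By Step~3, $|g|\le4\beta e^{\nu K}\sigma^2$, and so
\[
|g|/|W|^2\le Ce^{\nu K-\nu\tau}\le e^{-\tau}
\]
for large $J$. Thus \eqref{eqchi} reads $\chi'=\mu-\nu\chi+O_*(\delta)$. For small $\delta$ and large $J$, it follows that
\begin{equation}\label{pos}
\Re\chi(\tau_*)>0.
\end{equation}
Taking imaginary parts in \eqref{eqzeta} and \eqref{eqchi}, and using $\rho\le C_*\delta^2$, we find almost everywhere
\begin{align*}
|\Im\zeta|'&\le-(\nu-C_*\delta)|\Im\zeta|+C_*\delta^2|\Im\chi|+Ce^{-\tau},\\
|\Im\chi|'&\le-(\nu-C_*\delta)|\Im\chi|+C_*|\Im\zeta|+Ce^{-\tau}.
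\end{align*}
Since $\nu>\frac32$, the function $Y:=|\Im\zeta|+\delta|\Im\chi|$ satisfies $Y'\le-\frac32Y+Ce^{-\tau}$ for small $\delta$. The interval has length $\frac34T+O(1)$, and therefore
\begin{equation}\label{Y}
Y(\tau_*)\le Ce^{-9T/8}+Ce^{-T}\le Ce^{-T}.
\end{equation}
After a rotation which makes $U(\tau_*)$ and $W(\tau_*)$ positive, we have $V=\zeta W/U$ and $Z=\chi W^2/U^2$ at $\tau_*$. By \eqref{pos} and \eqref{Y},
\[
\Re Z(\tau_*)>0,\qquad|\Im V(\tau_*)|+|\Im Z(\tau_*)|\le Ce^{-T}\le e^{-T_{j+1}}
\]
for large $K$. This is condition (iii) at $t_{j+1}$, and Lemma~\ref{lem:step} is proved. \qed

\end{document}
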